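# The idempotents of a semigroup scheme form a local retract

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion proved that the scheme of idempotents of an irreducible algebraic monoid is smooth and that its connected components are conjugacy classes. He conjectured that the scheme of idempotents $E(S)$ of every algebraic semigroup $S$ is reduced. We prove this conjecture by showing that $E(S)$ is Zariski-locally a retract of $S$. Over any Noetherian base we construct a canonical formal retraction. We then extend Brion's theorem to flat, possibly nonreduced, unit-dense monoid schemes and to chains of idempotents. Finally, we prove that conjugacy holds on rational points over every perfect field, and that this can fail over every imperfect field.

## 1. Introduction

An *algebraic semigroup* is a reduced separated scheme of finite type over an algebraically closed field $k$, with an associative multiplication. It need not be affine or irreducible. The equation $x^2=x$ defines a closed subscheme $E(S)$. Idempotents are ordered by $e\le f\iff ef=fe=e$.

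### Previously known results

The strongest general results I know on the scheme $E(S)$ are due to Brion [B3].

* If $M$ is an irreducible algebraic monoid, or more generally one with dense unit group $G$, then $E(M)$ is smooth and its connected components are $G^0$-conjugacy classes [B3, Thms. 1.1 and 2.14].
* $E(S)$ is smooth if $S$ is smooth. It is reduced if $S$ is commutative, and is always reduced at its isolated points [B3, Rem. 2.15, Thm. 1.2, Prop. 2.10].
* If $S$ is irreducible and $\operatorname{char}k=0$, the intervals $[e_0,e_1]\subset E(S)$ are smooth, with homogeneous components [B3, Cor. 2.17].

Immediately after his Theorem 1.1, Brion proposes the conjecture that $E(S)$ is reduced for every algebraic semigroup. To my knowledge it has remained open. Later work, such as [Z], determines the idempotents of particular families of monoids.

For irreducible linear semigroups, the underlying set of idempotents was studied by Putcha [Pu, Chs. 5–6]. In differential topology, Holmes [H] constructed local retractions of a $C^1$ semigroup on a Banach manifold onto its idempotents. Theorem B below is an algebraic analogue that allows arbitrary singularities.

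### New results

Throughout, $B$ is a Noetherian scheme, and semigroup schemes are separated and of finite type over $B$. Equations are read on points with values in arbitrary $B$-schemes. For $r\ge1$, put
$$E_r(S)=\{(e_1,\dots,e_r)\in E(S)^r: e_1\le\dots\le e_r\}.$$
This is a closed subscheme of $S^r$, and $E_1(S)=E(S)$. Its formation commutes with base change.

**Theorem A.** *For every semigroup scheme $S$ over $B$, the formal completion of $S^r$ along $E_r(S)$ retracts canonically onto $E_r(S)$. Moreover:*

1. *If $S$ is flat, respectively smooth, over $B$, then so is every $E_r(S)$.*
2. *If $S$ is regular, so is $E(S)$. If $B$ is excellent (for example, the spectrum of any field) and $S$ is reduced, respectively normal, then so is $E(S)$.*
3. *For every algebraic semigroup $S$, all the schemes $E_r(S)$ are reduced. In particular, Brion's conjecture holds.*

For an idempotent section $e\in S(B)$, let $Se$, $eS$ and $eSe$ be the closed subschemes defined by $xe=x$, by $ex=x$, and by both equations. Each is a retract of $S$. Let $H_e$ be the unit group of the monoid scheme $eSe$; it is open in $eSe$ by Lemma 2. Put
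$$X_e=\{x\in Se: ex=e\},\qquad Y_e=\{y\in eS: ye=e\},$$
$$V_e=\{(x,y)\in X_e\times Y_e: yx\in H_e\}.$$
Thus $V_e$ is open in $X_e\times Y_e$. Inverses of elements of $H_e$ are always taken in $H_e$.

**Theorem B.** *The morphism*
$$\gamma:V_e\to E(S),\qquad (x,y)\mapsto x(yx)^{-1}y,$$
*is an isomorphism onto an open neighbourhood $\Omega_e$ of $e$. The formula*
$$\rho(s)=s\,(es^2e)^{-1}s$$
*defines a retraction of an open subscheme $W\subset S$ onto $W\cap E(S)=\Omega_e$.*

The map $\gamma$ is Brion's. He showed that it identifies $V_e$ with a locally closed subscheme of $E(S)$ having the same tangent space at $e$ [B3, Lem. 2.12]. The new point is that this subscheme is open. This gives a second proof of the conjecture, independent of Theorem A.

Theorem B is optimal. If $\pi$ is any idempotent endomorphism of a variety $X$, then $xy=\pi(x)$ is a semigroup law whose scheme of idempotents is $\pi(X)$. Hence **a Zariski-local property passes from all algebraic semigroups to their schemes of idempotents if and only if it passes from varieties to their retracts.**

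**Corollary C.** *Let $S$ be an algebraic semigroup.*

1. *$E(S)$ is smooth at an idempotent $e$ if and only if both $Se$ and $eS$ are smooth at $e$.*
2. *If $\operatorname{char}k=0$ and $S$ has rational singularities, so does $E(S)$.*
3. *The classes of Green's relation $\mathcal D$ on $E(S)$ are open and closed.*
4. *If $S$ is irreducible, these classes are irreducible, so they are the connected components of $E(S)$. There is then an idempotent $\varepsilon$ such that every component meets the monoid $\varepsilon S\varepsilon$ in exactly one conjugacy class.*

For irreducible linear semigroups, the description of the components by Green's relations goes back to Putcha [Pu, Ch. 5].

Call a monoid scheme over a field *unit-dense* if its unit group is schematically dense. Every integral monoid scheme is unit-dense.

**Theorem D.** *Let $M$ be a flat monoid scheme over $B$ with unit-dense fibres, and let $G$ be its unit group. Then $E_r(M)$ is flat over $B$, and the morphism*
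$$\alpha:G\times_B E_r(M)\to E_r(M)\times_B E_r(M),\qquad (g,z)\mapsto(gzg^{-1},z),$$
*is flat. Moreover:*

1. *In each geometric fibre, every connected component of $E_r(M)$ is, as a scheme, a conjugacy class $G^0/C_{G^0}(z)$.*
2. *If the fibres of $M$ are geometrically reduced, then $E_r(M)$ is smooth over $B$.*
3. *Two chains over a $B$-scheme $T$ are conjugate fppf-locally on $T$ if, over every geometric point of $T$, they lie in the same connected component.*

Theorem 1.1 of [B3] is the case where $B=\operatorname{Spec}k$, $r=1$ and $M$ is integral. Our proof uses neither Chevalley's theorem nor the structure theory of linear monoids.

**Theorem E.** *Let $M$ be a geometrically integral monoid scheme over a perfect field $F$, with unit group $G$.*

1. *Every $F$-rational idempotent has a neighbourhood in $E(M)$ that is $F$-isomorphic to an open subscheme of an affine space.*
2. *Two idempotents of $M(F)$ lie in the same connected component of $E(M)$ if and only if they are conjugate under $G(F)$.*

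*Over every imperfect field, (2) fails for some $M$.*

## 2. The formal retraction

In a ring, idempotents are lifted using polynomials such as $3x^2-2x^3$. A semigroup has no addition. Instead we interpolate the sequence of powers $x^n$ and evaluate at $n=0$. Interpolating iterates by finite differences is a familiar device; compare [Po].

Let $A$ be a commutative ring. Call a function $p:\mathbb Z\to A$ *polynomial* if it is killed by some power of the operator $\Delta p(n)=p(n+1)-p(n)$. We use three elementary facts.

* Polynomial functions form an $A$-algebra, by the Leibniz rule for $\Delta$.
* A polynomial function that vanishes for all large $n$ is zero.
* If a sequence $a$ satisfies $\Delta^Na(n)=0$ for all large $n$, then it agrees for large $n$ with a unique polynomial function.

The last two hold because the recurrence $\Delta^Np=0$ has extreme coefficients $\pm1$, so it can be run backwards.

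**Lemma 1.** *Let $T$ be a $B$-scheme and $T_0\subset T$ a closed subscheme defined by an ideal $I$ with $I^N=0$. Suppose that $x\in S(T)$ restricts to an idempotent $x_0\in S(T_0)$. Then there is a canonical idempotent $x^{[0]}\in S(T)$ restricting to $x_0$. Its formation commutes with base change in $T$. It factors through every closed subscheme of $S_T$ through which all the powers $x^n$, $n\geq 1$, factor.*

*Proof.* View $T$-points as sections of $S_T$. First assume that $T=\operatorname{Spec}A$ and that $x$ factors through an affine open $U=\operatorname{Spec}C$ of $S_T$.

Call a section a *lift* if it restricts to $x_0$. The lifts form a semigroup. They all have the same underlying continuous map, so they all factor through $U$. Let $\mathfrak n$ be the kernel of $x_0^*:C\to A/I$, and let $Z=\operatorname{Spec}C/\mathfrak n^N$. Every lift sends $\mathfrak n$ into $I$, so it factors through $Z$.

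The fibre power $Z^d$ over $T$ is a nilpotent thickening of $T_0$, embedded by $(x_0,\dots,x_0)$. Since $x_0$ is idempotent, the multiplication $Z^d\to S_T$ factors through $U$. Hence, for each $h\in C$, there are finitely many $h_{ij}\in C$ such that
$$h(u_1\cdots u_d)=\sum_j\prod_{i=1}^d h_{ij}(u_i)\tag{1}$$
for all lifts $u_1,\dots,u_d$.

Take $d=N+1$ and $u_{N+1}=x^n$ with $n\ge1$. Form the alternating sum of (1) over all choices $u_1,\dots,u_N\in\{x,x^2\}$. This gives
$$\sum_{l=0}^N(-1)^{N-l}\binom Nl h(x^{n+N+l})
=\sum_j h_{N+1,j}(x^n)\prod_{i=1}^N\bigl(h_{ij}(x^2)-h_{ij}(x)\bigr).$$
The right side lies in $I^N=0$. So there is a unique polynomial function $p_h$ with $p_h(n)=h(x^n)$ for large $n$.

By uniqueness, $h\mapsto p_h$ is an $A$-algebra homomorphism, and $p_h$ modulo $I$ is the constant $h(x_0)$. Thus, for every $n\in\mathbb Z$, the formula
$$h(x^{[n]})=p_h(n)$$
defines a lift $x^{[n]}$.

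By (1) with $d=2$, the function $(m,n)\mapsto h(x^{[m]}x^{[n]})$ is polynomial in each variable separately. So is $(m,n)\mapsto h(x^{[m+n]})$. They agree when both variables are large. Extending in one variable at a time, they agree everywhere. Therefore
$$x^{[m]}x^{[n]}=x^{[m+n]},$$
and $x^{[0]}$ is idempotent.

If $h$ vanishes on all the powers of $x$, then $p_h=0$. This proves the assertion about closed subschemes. Finally, the defining formula is compatible with base change and with shrinking $U$ and $T$. So the local constructions glue for general $T$. ∎

**Proof of Theorem A.** Let $T$ be an infinitesimal neighbourhood of $T_0=E_r(S)$ in $S^r$, with tautological points $x_1,\dots,x_r\in S(T)$. Define, by descending induction,
$$f_r=x_r^{[0]},\qquad f_i=(f_{i+1}x_if_{i+1})^{[0]}.$$
Lemma 1 applies because $f_{i+1}x_if_{i+1}$ and $x_i$ have the same restriction to $T_0$. It also shows that $f_i$ lies in $f_{i+1}S_Tf_{i+1}$, that is, $f_i\le f_{i+1}$. So $(f_1,\dots,f_r):T\to E_r(S)$ is a retraction. These retractions are compatible as $T$ grows, which proves the first assertion.

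Fix a point $z\in E_r(S)$ over $b\in B$. Write
$$R=\mathcal O_{S^r,z},\qquad Q=\mathcal O_{E_r(S),z}=R/I,\qquad R^*=\varprojlim R/I^N.$$
The retractions give local $\mathcal O_{B,b}$-algebra homomorphisms
$$Q\longrightarrow R^*\xrightarrow{\ \pi\ }Q$$
whose composite is the identity. The ring $R^*$ is Noetherian and local. It is flat over $R$, and has the same maximal-adic completion $\widehat R$ as $R$.

*Flatness.* If $R$ is flat over $\mathcal O_{B,b}$, then so are $R^*$ and its direct summand $Q$.

*Regularity.* If $R$ is regular, so is $R^*$. Let $\kappa$ be the common residue field. By functoriality, $\operatorname{Tor}_i^Q(\kappa,\kappa)$ is a direct summand of $\operatorname{Tor}_i^{R^*}(\kappa,\kappa)$. It therefore vanishes for large $i$, and $Q$ is regular by Serre's criterion.

*Smoothness.* Combine flatness with regularity of the geometric fibres.

*Reducedness and normality.* Suppose that $B$ is excellent and that $R$ is reduced, respectively normal. Then so is $\widehat R$ [EGA, 7.8.3], and hence so is $R^*$ by faithfully flat descent. A subring of a reduced ring is reduced. If $R^*$ is a normal domain and $a/c\in\operatorname{Frac}Q$ is integral over $Q$, then $a=ct$ for some $t\in R^*$. Applying $\pi$ gives $a/c=\pi(t)\in Q$.

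This proves (1) and (2). For (3), note that $S^r$ is reduced when $S$ is an algebraic semigroup. ∎

## 3. The Zariski-local retraction

The next lemma is well known for algebraic monoids. We need it over possibly nonreduced bases, without any flatness assumption.

**Lemma 2.** *For a monoid scheme $M$ over $B$, the subfunctor of invertible elements is an open subscheme.*

*Proof.* The functor is represented by $G=\{(x,y):xy=yx=1\}$. The first projection $G\to M$ is a monomorphism of finite type. A smooth monomorphism is an open immersion. By the infinitesimal criterion for smoothness [EGA, 17.14.2], it suffices to prove the following: if $A$ is an Artinian local ring over $B$, and $x\in M(A)$ is invertible modulo a nilpotent ideal, then $x$ is invertible.

Left multiplication by $x$ is an endomorphism $\ell$ of the Noetherian scheme $M_A$. It is an automorphism modulo a nilpotent ideal of $A$. So it is a homeomorphism, and it is surjective on structure sheaves by Nakayama's lemma. Thus $\ell$ is a closed immersion.

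The descending chain of closed subschemes $\ell^n(M_A)$ stabilizes. Since $\ell^n$ is a closed immersion, the equality $\ell^n(\ell(M_A))=\ell^n(M_A)$ forces $\ell(M_A)=M_A$. Hence $\ell$ is an automorphism, and $x$ has a right inverse. By symmetry it has a left inverse. ∎

**Proof of Theorem B.** Define
$$\Omega_e=\{f\in E(S):\ efe\text{ is a unit of }eSe,\ \text{ and }\ fef\text{ is a unit of }fSf\}.$$
The first condition is open by Lemma 2. The second is open by Lemma 2 applied *over the base $E(S)$* to the monoid scheme $fSf$, where $f$ is the tautological idempotent. So $\Omega_e$ is an open subscheme of $E(S)$, and it contains $e$.

Let $(x,y)$ be a point of $V_e$. Put $h=yx$ and $f=xh^{-1}y$. Then
$$f^2=f,\qquad efe=h^{-1},\qquad fef=xh^{-2}y.$$
The element $xy$ lies in $fSf$, and
$$(xy)(xh^{-2}y)=(xh^{-2}y)(xy)=f.$$
Hence $f\in\Omega_e$. Also
$$x=f(efe)^{-1},\qquad y=(efe)^{-1}f.\tag{2}$$

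Conversely, let $f$ be a point of $\Omega_e$. Put $a=efe$ and define $x,y$ by (2). Then $x\in X_e$, $y\in Y_e$ and $yx=a^{-1}$. So $(x,y)\in V_e$, and $\gamma(x,y)=fa^{-1}f$. In the monoid $fSf$ we have
$$(fa^{-1}f)(fef)=fa^{-1}(efe)f=fef.$$
Cancelling the unit $fef$ gives
$$f(efe)^{-1}f=f.\tag{3}$$
Thus (2) defines an inverse to $\gamma:V_e\to\Omega_e$.

Let $W$ be the open subscheme $\{s: ese\in H_e,\ es^2e\in H_e\}$ of $S$, with the closed set $E(S)\setminus\Omega_e$ removed. Then $W\cap E(S)=\Omega_e$. For $s\in W$, put $a=ese$, $x=sa^{-1}$ and $y=a^{-1}s$. We have $x\in X_e$, $y\in Y_e$ and
$$yx=a^{-1}(es^2e)a^{-1}\in H_e.$$
Therefore $\rho(s)=s(es^2e)^{-1}s=\gamma(x,y)$ lies in $\Omega_e$. By (3), $\rho$ is the identity on $\Omega_e$. ∎

**Proof of Corollary C.**

(1) Multiplication identifies $X_e\times H_e$ with the open subscheme $\{z\in Se: ez\in H_e\}$. The inverse is $z\mapsto(z(ez)^{-1},ez)$; see [B3, Lem. 2.8]. The group $H_e$ is open in the reduced scheme $eSe$, so it is smooth.

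A product is smooth at a $k$-point exactly when both factors are smooth at its projections. So $Se$ is smooth at $e$ exactly when $X_e$ is, and likewise for $eS$ and $Y_e$. Now apply Theorem B.

(2) By Theorem B, the local ring of $E(S)$ at a closed point is a direct summand of that of $S$. Boutot's theorem [Bo] states that, for rings essentially of finite type over a field of characteristic zero, rational singularities pass to subrings that are direct summands.

(3) Recall that two idempotents $e,f$ are $\mathcal D$-equivalent exactly when $e=yx$ and $f=xy$ for some $x,y\in S(k)$. Replacing $x,y$ by $fxe$ and $eyf$, we may assume that $x\in fSe$ and $y\in eSf$.

The formula for $\gamma$ shows that every $k$-point of $\Omega_e$ is $\mathcal D$-equivalent to $e$. So all classes are open, and therefore all are closed.

(4) The class of $e$ is the image of $\{(x,y)\in Se\times eS:yx\in H_e\}$ under $(x,y)\mapsto x(yx)^{-1}y$. This set is open in an irreducible variety, so the class is irreducible.

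By Brion and Renner [BR], there is an $n\ge1$ such that $s^n$ lies in a subgroup of $S$ for every $s\in S(k)$. Choose representatives $e$ of the finitely many components of $E(S)$. Each open set $\{s:es^ne\in H_e\}$ contains $e$, so by irreducibility some $s$ lies in all of them. Let $\varepsilon$ be the identity of a subgroup containing $s^n$.

For each representative $e$, put $x=\varepsilon e$ and $y=(es^ne)^{-1}s^n$. Then $yx=e$, and $xy$ is an idempotent of $\varepsilon S\varepsilon$. Thus every component meets $\varepsilon S\varepsilon$.

By the normalization in (3), the intersection is a single $\mathcal D$-class of idempotents of the irreducible monoid $\varepsilon S\varepsilon$. It is therefore a connected component of $E(\varepsilon S\varepsilon)$, and so a conjugacy class by [B3, Thm. 1.1] or Theorem D. ∎

## 4. Conjugacy in monoid schemes

Until the proof of Theorem D, we work over an algebraically closed field $k$. Schemes are of finite type and may be nonreduced. We use two standard facts about actions of a group scheme $G$.

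**(O1)** The orbit map $G\to Z$ of a point $z\in Z(k)$ factors as a faithfully flat map $G\to G/G_z$ followed by an immersion [DG, III, §3, no. 5]. If the orbit map is schematically dominant, this immersion is open, so the orbit map is flat.

**(O2)** Let $\phi:Z\to Z'$ be equivariant, and suppose that the orbit map of $z'\in Z'(k)$ is flat. Then the action map $G\times\phi^{-1}(z')\to Z$ is flat. Indeed, it is the base change of that orbit map along $\phi$.

**Lemma 3.** *Let $M$ be a unit-dense monoid scheme with unit group $G$, and let $e\in E(M)(k)$. Put $K=\{g\in G:ge=e\}$. Then the morphisms*
$$G\to Me,\quad g\mapsto ge,\qquad\text{and}\qquad K\to Y_e,\quad u\mapsto eu,$$
*are flat. The monoid scheme ${}_eM_e=\{m:em=me=e\}$ is unit-dense.*

*Proof.* The first morphism is the composite of the inclusion $G\subset M$ and the retraction $M\to Me$. It is therefore schematically dominant, and flat by (O1).

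Let $N=\{m:me=e\}$. This is a monoid scheme containing $e$, with unit group $K=N\cap G$. By (O2), the multiplication $G\times N\to M$ is flat. The preimage of $G$ is $G\times K$. Flat pullback preserves schematic density of open subschemes of Noetherian schemes. So $G\times K$ is schematically dense in $G\times N$, and hence $N$ is unit-dense.

Now apply what we have just proved to the opposite monoid of $N$. It shows that $K\to eN=Y_e$ is flat, and that $\{n\in N:en=e\}={}_eM_e$ is unit-dense. ∎

**Proposition 4.** *If $M$ is unit-dense and $z\in E_r(M)(k)$, then the orbit map $G\to E_r(M)$, $g\mapsto gzg^{-1}$, is flat.*

*Proof.* First take $r=1$ and $z=e$. By Lemma 3, the scheme
$$T=\{(x,y,g)\in V_e\times G:ge=x\}$$
is flat over $V_e$. On $T$, put $w=(yx)^{-1}yg$. Then $ew=w$ and $we=e$, so $w$ defines a morphism $T\to Y_e$. By Lemma 3 again,
$$T'=\{(x,y,g,u)\in T\times K:eu=w\}$$
is flat over $T$. By Theorem B, the composite
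$$\theta:T'\to V_e\xrightarrow{\ \gamma\ }E(M)$$
is flat. It sends the point $t=(e,e,1,1)$ to $e$.

On $T'$ we have $u^{-1}e=e$, and so
$$x(yx)^{-1}y=gwg^{-1}=geug^{-1}=(gu^{-1})\,e\,(gu^{-1})^{-1}.$$
Thus $\theta$ factors through the orbit $O=G/C_G(e)$, which is a subscheme of $E(M)$ by (O1). Consider the maps
$$\mathcal O_{E(M),e}\longrightarrow\mathcal O_{O,e}\longrightarrow\mathcal O_{T',t}.$$
The first is surjective. The composite is flat and local, hence injective. So the first map is an isomorphism. Translating by $G(k)$, we see that $O\to E(M)$ is an open immersion. The orbit map is therefore flat.

For $r>1$, write $z=(e,e_2,\dots,e_r)$. The fibre over $e$ of the first projection $E_r(M)\to E(M)$ is $\Phi=E_{r-1}({}_eM_e)$. Let $L\subset G$ be the unit group of ${}_eM_e$. By Lemma 3 and induction, the orbit map $L\to\Phi$ is flat. By the case $r=1$ and (O2), so is $G\times\Phi\to E_r(M)$.

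Hence the composite $G\times L\to E_r(M)$ is flat. It equals the faithfully flat multiplication $G\times L\to G$ followed by the orbit map of $z$. So that orbit map is flat. ∎

**Proof of Theorem D.** Flatness of $E_r(M)$ over $B$ is Theorem A(1).

View $\alpha$ as a morphism over $E_r(M)$, using the second projections. Its source is flat over $E_r(M)$, because $G$ is open in $M$. Unit-density is preserved by field extension, so the geometric fibres of $\alpha$ over $E_r(M)$ are the flat orbit maps of Proposition 4. By the fibrewise criterion [EGA, 11.3.10], $\alpha$ is flat.

In a geometric fibre, the orbit maps of $G^0$ are flat. So the orbits $G^0/C_{G^0}(z)$ are connected open subschemes. They partition the fibre, which proves (1).

If the geometric fibre of $M$ is reduced, its unit group is smooth, and so are these orbits. Together with flatness over $B$, this proves (2).

In (3), the scheme of units conjugating one chain to the other is a base change of $\alpha$. It is flat and finitely presented over $T$, and it is surjective by (1). It is thus the required covering. ∎

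**Corollary 5.** *Let $S$ be an irreducible algebraic semigroup in any characteristic, and let $e_0\le e_1$ be idempotents. Every connected component of the scheme $[e_0,e_1]=\{f\in E(S):e_0\le f\le e_1\}$ is a scheme-theoretic conjugacy class under the neutral component of the unit group of ${}_{e_0}(e_1Se_1)_{e_0}$.*

*Proof.* The monoid $e_1Se_1$ is integral, so ${}_{e_0}(e_1Se_1)_{e_0}$ is unit-dense by Lemma 3. Its scheme of idempotents is $[e_0,e_1]$. Apply Theorem D. ∎

This removes the hypothesis on the characteristic from the homogeneity statement of [B3, Cor. 2.17]. Example 7 shows that the hypothesis is needed for smoothness of intervals.

## 5. Rational conjugacy

We prove parts (1) and (2) of Theorem E. Let $k=\overline F$. We use the following two results on irreducible algebraic monoids over $k$.

* The closure of the largest connected affine normal subgroup $G_{\rm aff}$ of $G$ is an affine monoid. Its unit group is $G_{\rm aff}$, and it contains every idempotent [B2, Thm. 3].
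* Every idempotent is conjugate to a point in the closure of any given maximal torus [B3, Thm. 2.14].

Since $F$ is perfect, $G_{\rm aff}$ and its closure are defined over $F$. Since $E(M)$ is reduced, passing to this closure does not change $E(M)$. So we may assume that $M$ and $G$ are affine.

Fix $e\in E(M)(F)$. We study $e$ by means of a cocharacter, as in the local structure theory of [B1].

**Step 1: $e$ is the limit of a cocharacter defined over $F$.**

Let $L$ now denote the reduced neutral component of the unit group of ${}_eM_e$. It is a smooth connected affine $F$-group. By Lemma 3, $e\in g\overline L$ for some unit $g\in{}_eM_e(k)$. Since $g^{-1}e=e$, we get $e\in\overline L$. Thus $e$ is the zero of the irreducible monoid $\overline L$, whose unit group is $L$.

Choose a maximal torus $T\subset L$ defined over $F$. As $e$ is central in $\overline L$, the second result above gives $e\in\overline T$.

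Every nontrivial character in the weight monoid of the affine toric variety $\overline T_k$ vanishes at its zero $e$. So this weight monoid has no nontrivial units, and it spans a strictly convex cone. A cocharacter that is positive on its nonzero elements has limit $e$ at $0$. The product of the distinct Galois conjugates of this cocharacter is an $F$-cocharacter $\lambda$ of $T$ with
$$\lim_{t\to0}\lambda(t)=e.$$

**Step 2: $X_e$ and $Y_e$ are affine spaces over $F$.**

Let $Z=Z_G(\lambda)$, and put
$$U^\pm=\{g\in G:\lim_{t\to0}\lambda(t)^{\pm1}g\lambda(t)^{\mp1}=1\}.$$
The groups $U^\pm$ are smooth, connected and unipotent, and $U^+ZU^-$ is open and dense in $G$ [CGP, §2.1]. Taking limits gives
$$eu=e\ \ (u\in U^+),\qquad ez=ze\ \ (z\in Z),\qquad ve=e\ \ (v\in U^-).$$
In particular, $U^+$ acts on $X_e$ by left multiplication.

The map $m\mapsto m(eme)^{-1}$ retracts the open subscheme $\{m:eme\in H_e\}$ onto $X_e$, and it sends $uzv$ to $ue$. So $X_e$ is geometrically reduced, and $U^+e$ is dense in it. Orbits of unipotent groups on affine varieties are closed [Sp, Prop. 2.4.14]. Therefore $X_e=U^+e$, and $X_e$ is smooth.

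Left multiplication by $\lambda(t)$ preserves $X_e$ and contracts it to $e$, since $ex=e$ for $x\in X_e$. So $F[X_e]$ is nonnegatively graded, with degree-zero part $F$. Homogeneous lifts of a basis of the cotangent space at $e$ generate this algebra. By smoothness their number is $\dim X_e$, so they are algebraically independent.

Thus $X_e$ is an affine space over $F$. By symmetry, so is $Y_e$. Theorem B now gives part (1).

**Step 3: every point of $\Omega_e(F)$ is $G(F)$-conjugate to $e$.**

The stabilizer of $e$ in $U^+$ is closed and normalized by $\lambda$. It is contracted to $1$, hence connected. Its reduced subgroup is smooth, connected and unipotent over a perfect field, so it is split and has trivial Galois $H^1$. Consequently every $x\in X_e(F)$ has the form
$$x=ue=ueu^{-1},\qquad u\in U^+(F).$$
By symmetry, every point of $Y_e(F)$ is $G(F)$-conjugate to $e$. Both statements hold for every rational idempotent in place of $e$.

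Now let $f=x(yx)^{-1}y\in\Omega_e(F)$, with $(x,y)\in V_e(F)$. Then $x$ is an idempotent conjugate to $e$ under $G(F)$. Also $xf=f$ and $fx=x$, so $f\in Y_x(F)$. Hence $f$ is $G(F)$-conjugate to $x$, and so to $e$.

**Step 4: proof of (2).**

Conjugate idempotents lie in the same component, because $G$ is connected. Conversely, let $e,f\in E(M)(F)$ lie in the same connected component $C$. It is smooth and has a rational point, so it is geometrically irreducible.

*Suppose $F$ is infinite.* The intersection $\Omega_e\cap\Omega_f$ is nonempty. By Step 2 it is isomorphic to an open subscheme of an affine space, so it has an $F$-point. By Step 3 this point is $G(F)$-conjugate to both $e$ and $f$.

*Suppose $F$ is finite.* By Theorem D, $G(k)$ acts transitively on $C(k)$. By Lang's theorem, $G(F)$ acts transitively on $C(F)$ provided that the centralizer of $e$ in $G_k$ is connected. We check this.

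Let $g\in G(k)$ centralize $e$. Then $g$ normalizes $L_k$, which is a connected subgroup of the centralizer. After multiplying $g$ by an element of $L(k)$, we may assume that it normalizes $T_k$. It then acts on $T_k$ with finite order, since $N_G(T)/Z_G(T)$ is finite.

The product $\lambda'$ of the distinct cocharacters $g^i\lambda g^{-i}$ commutes with $g$ and has limit $e$. The group $Z_G(\lambda')$ therefore contains $g$ and centralizes $e$. It is connected, being the centralizer of a torus in a connected affine group. So $g$ lies in the neutral component of the centralizer of $e$. ∎

## 6. Sharpness

**Example 6 (imperfect fields).** Let $F$ have characteristic $p$. For a matrix $a$, let $a^{(p)}$ be its entrywise $p$-th power. Let $M\subset\mathrm{Mat}_2\times\mathrm{Mat}_2$ be the closure of
$$G=\{(a,s\,a^{(p)}):a\in\mathrm{GL}_2,\ s\in\mathbb G_m\}\cong\mathrm{GL}_2\times\mathbb G_m.$$
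This is a geometrically integral monoid with unit group $G$. It contains $(ta,s\,a^{(p)})$ for all scalars $t,s$ and all matrices $a$. Put
$$q_c=\begin{pmatrix}1&c\\0&0\end{pmatrix}.$$
The line $c\mapsto(0,q_c)$ lies in $E(M)$, as one checks over $\overline F$. Every $G(F)$-conjugate of $(0,q_0)$ has the form $(0,(aq_0a^{-1})^{(p)})$ with $a\in\mathrm{GL}_2(F)$, so its entries lie in $F^p$.

If $c\in F\setminus F^p$, then $(0,q_c)$ and $(0,q_0)$ lie in the same component but are not $G(F)$-conjugate. This completes the proof of Theorem E.

**Example 7 (a nonreduced interval).** Take the same monoid over an algebraically closed field $k$ of characteristic $p$. Put $e_0=(0,q_0)$ and $e=(q_0,q_0)$.

The component of $e$ in $E(M)$ is its conjugacy class. It consists of the pairs $(q,q^{(p)})$ with $q$ an idempotent of rank one. For such a $k$-point, $(q,q^{(p)})\ge e_0$ forces $q^{(p)}=q_0$, and hence $q=q_0$. So $e$ is an isolated point of $[e_0,1]$.

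However, over $k[\delta]/(\delta^2)$, the point $(q_\delta,q_\delta^{(p)})=(q_\delta,q_0)$ is a nonzero tangent vector to $[e_0,1]$ at $e$. Thus this interval is not reduced, although the scheme $E_3(M)$ of all chains is smooth.

**Example 8 (chains cannot be replaced by commuting pairs).** Let $X\to Z\leftarrow Y$ be morphisms of varieties. Put $S=X\sqcup Y\sqcup Z$, with its natural map $\pi:S\to Z$. Define $st=s$ if $s,t$ both lie in $X$ or both lie in $Y$, and $st=\pi(s)$ otherwise.

This law is associative: with either bracketing, $stu$ equals $s$ if all three factors lie in $X$ or all lie in $Y$, and equals $\pi(s)$ otherwise. Every element is idempotent.

The scheme of commuting pairs of idempotents meets $X\times Y$ in $X\times_ZY$. Taking $X$ and $Z$ to be affine spaces and $Y$ a point, we obtain every affine $k$-scheme of finite type in this way. So the analogue of Theorem A(3) for commuting pairs is false.

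## References

[B1] M. Brion, *Local structure of algebraic monoids*, Mosc. Math. J. 8 (2008), 647–666.

[B2] M. Brion, *On algebraic semigroups and monoids*, in: Algebraic Monoids, Group Embeddings, and Algebraic Combinatorics, Fields Inst. Commun. 71, Springer, 2014; arXiv:1208.0675. Numbering as cited in [B3].

[B3] M. Brion, *On algebraic semigroups and monoids, II*, Semigroup Forum 88 (2014); arXiv:1303.3955. Numbering follows the arXiv version.

[BR] M. Brion and L. E. Renner, *Algebraic semigroups are strongly π-regular*, arXiv:1209.2042.

[Bo] J.-F. Boutot, *Singularités rationnelles et quotients par les groupes réductifs*, Invent. Math. 88 (1987), 65–68.

[CGP] B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge University Press, 2015.

[DG] M. Demazure and P. Gabriel, *Groupes algébriques*, Masson and North-Holland, 1970.

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 20, 24, 28, 32 (1964–1967).

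[H] J. P. Holmes, *Decompositions of differentiable semigroups*, Proc. Amer. Math. Soc. 110 (1990), 1111–1118.

[Po] B. Poonen, *p-adic interpolation of iterates*, Bull. Lond. Math. Soc. 46 (2014), 525–527.

[Pu] M. S. Putcha, *Linear Algebraic Monoids*, London Math. Soc. Lecture Note Ser. 133, Cambridge University Press, 1988.

[Sp] T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser, 1998.

[Z] Y. Zaitseva, *Affine monoids of corank one*, arXiv:2312.08316.
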